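\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremF}{Theorem F}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the explicit ideal theorem]
{A short proof of the explicit ideal theorem\\ by averaging over the units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Fehnker's explicit estimates for the
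number of ideals of norm at most $t$ in a number field of degree $n$. We write
the number of ideals in a class as an average of lattice point counts in a
region that does not depend on the units. This region is a difference of two
sets that are closed under shrinking coordinates, and lattice points in such
sets can be counted without parametrising the boundary. The proof also removes
the lower bound on $t$, and it gives the constant $2n^2(3e)^n$ together with
Debaene's dependence on the regulator and the class number.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n=r_1+2r_2\ge2$, with unit rank
$r=r_1+r_2-1$, absolute discriminant $\Delta$, class number $h$, regulator $R$
and $\omega$ roots of unity. Let $\sigma(t)$ be the number of nonzero integral
ideals of norm at most $t$, and let $\sigma(t,\cC)$ count those in the ideal
class $\cC$. Put
\[
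 \kappa=\frac{2^{r_1}(2\pi)^{r_2}hR}{\omega\sqrt\Delta},\qquad
 \theta=\frac{n-1}{n},\qquad \log^+y=\max(1,\log y).
\]

\subsection*{Previous results}
Weber \cite{Weber} proved that $\sigma(t,\cC)=\kappa t/h+O_K(t^\theta)$. Murty
and Van Order \cite{MVO} gave an effective version, and Gun, Ramar\'e and
Sivaraman \cite{GRS} gave an explicit version for ray classes. Building on work
of Schmidt \cite{Schmidt} and Widmer \cite{Widmer}, Debaene
\cite[Corollary~2]{Debaene} proved that for $t\ge1$
\[
 |\sigma(t)-\kappa t|\le n^{10n^2}(hR)^{1/n}(1+\log hR)^{(n-1)^2/n}\,t^\theta ,
\]
and the same bound for a single class with $R$ in place of $hR$. Sunley
\cite{Sunley} and Lee \cite{Lee} used complex analysis to obtain explicit
bounds with Landau's smaller exponent $\frac{n-1}{n+1}$, in terms of $n$ and
$\Delta$. For Weber's exponent, the best dependence on the degree that we know
of is the following.

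\begin{theoremF}[Fehnker {\cite[Theorem 1.1]{Fehnker}}]
Let
\[
 E_1(n)=\tfrac{45e}{2}\,n^{7/2}2^{4.1n},\qquad
 E_2(n)=2025e^2n^{11/2}2^{4n}(n-1)^{(n-1)/2}.
\]
For $t\ge(10n^2\sqrt\Delta)^n$ and every ideal class $\cC$,
\begin{align}
 |\sigma(t,\cC)-\kappa t/h|&\le t^\theta E_1(n)\,\omega^{-1}R,\tag{A1}\\
 |\sigma(t,\cC)-\kappa t/h|&\le t^\theta E_2(n)\,\omega^{-1}R^{1/n}
   \log^+\!\big((15n2^{r/2})^nR\big)^{(n-1)^2/n},\tag{A2}\\
 |\sigma(t)-\kappa t|&\le t^\theta\,6nE_1(n)\,\omega^{-1}R\,h^{1/n}
   \log^+(h)^{(n-1)^2/n},\tag{B1}\\
 |\sigma(t)-\kappa t|&\le t^\theta E_2(n)\,\omega^{-1}(Rh)^{1/n}
   \log^+\!\big((15n2^{r/2})^nRh\big)^{(n-1)^2/n}.\tag{B2}
\end{align}
\end{theoremF}

The proof in \cite{Fehnker} is the only one we know. It builds a fundamental
domain for the units from an LLL-reduced basis and partitions it. The number of
pieces is bounded using Dimitrov's proof of the Schinzel--Zassenhaus conjecture.
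The boundary of a piece is then parametrised by gluing infinitely many
Lipschitz maps. The proof also uses Minkowski's second theorem and two lemmas
of Debaene, and ends by optimising the mesh of the partition.

\subsection*{What is new}
We give a proof that needs none of these steps. It yields a single inequality
that is stronger than Theorem~F. For $y>0$ put
\[
 L(y)=\max(1,\,1+\log y),\qquad \Phi(y)=y^{1/n}L(y)^{(n-1)^2/n}.
\]

\begin{theorem}\label{T:main}
Let $c_n=2n^2(3e)^n$. For every set $S$ of $k\ge1$ ideal classes and every
$t>0$,
\[
 \sum_{\cC\in S}\Big|\sigma(t,\cC)-\frac{\kappa t}{h}\Big|
 \le \frac{c_n}{\omega}\,\min\big\{\Phi(kR),\ R\,\Phi(k)\big\}\;t^\theta .
\]
\end{theorem}

\begin{proof}[Deduction of Theorem F, for all $t>0$]
Take $k=1$ for (A1) and (A2), and $k=h$ for (B1) and (B2). The first term of
the minimum gives (A2) and (B2), because $c_n\le E_2(n)$ (as $3e<2^4$) and
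$L(y)=\log^+(ey)\le\log^+((15n2^{r/2})^ny)$. The second term gives (A1) and
(B1), because $\Phi(1)=1$, $L(h)\le2\log^+h$, $(n-1)^2/n<n$ and
$2^nc_n\le E_1(n)$ (as $6e<17<2^{4.1}$).
\end{proof}

Thus the restriction on $t$ disappears. Moreover the dependence on the degree,
which is roughly $n^{2.5n}$ in (A2) and (B2) and $n^{10n^2}$ in Debaene's
bound, becomes simply exponential.

\subsection*{Sources of the ideas}
Integrating over the units goes back to Hecke \cite{Hecke}. Here it acts as a
continuous form of Schmidt's partition trick \cite{Schmidt}, in the spirit of
Bhargava's averaging over fundamental domains \cite{Bhargava}. Average numbers
of points of ideal lattices in balls are studied in \cite{BPW,GV}. Counting by
tiling goes back to Gauss. From \cite{Fehnker} we keep the idea of tiling with
Voronoi cells and bounding the covering radius in terms of the first minimum.
The idea of estimating the first minimum on average, and the shape of $\Phi$,
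come from \cite{Schmidt,Debaene}. The simplification comes from combining the
average with the region \eqref{E:X}, for which monotonicity replaces all
analysis of the boundary. No result of these papers is used below.

\subsection*{Notation and standard facts}
Embed $K$ in $\M=\R^{r_1}\times\C^{r_2}$ as usual. Write
$x=(x_0,\dots,x_r)\in\M$, and let $n_i=1$ or $2$ according as the $i$th
coordinate is real or complex. Put
\[
 |x|=(|x_0|,\dots,|x_r|),\quad \|x\|=\max_i|x_i|,\quad
 u_i=|x_i|^{n_i},\quad N(x)=u_0u_1\cdots u_r\le\|x\|^n .
\]
When $N(x)\ne0$ put $\ell(x)=(\log u_1,\dots,\log u_r)\in\R^r$; the index $0$
is omitted. Let $\vol$ be Lebesgue measure on $\M$ divided by
$2^{r_1}\pi^{r_2}$. By polar coordinates, $x\mapsto(u_0,\dots,u_r)$ carries
$\vol$ to Lebesgue measure on $[0,\infty)^{r+1}$. In particular the ball
$B(T)=\{x:\|x\|\le T\}$ has volume $T^n$. All lattices have full rank, and we
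write $\Lambda'=\Lambda\setminus\{0\}$.

Besides the basic properties of ideals and their norms, we use two textbook
facts \cite[Chapters~5 and~6]{Marcus}.
\begin{itemize}
\item A nonzero ideal $\fa$ is a lattice in $\M$ whose covolume for $\vol$ is
$D_K\,N\fa$, where $D_K=\sqrt\Delta/(2^{r_1}(2\pi)^{r_2})$. Note that
$\kappa/h=R/(\omega D_K)$.
\item The homomorphism $\ell:\OO_K^\times\to\R^r$ has a kernel of order
$\omega$, and its image $\Gamma$ is a lattice of covolume $R$ (Dirichlet).
\end{itemize}
If $r=0$, then $\R^r$ is a point of measure $1$ and $R=1$. With this convention
the proof covers that case too.

\section{Lattice points in solid sets}

Call a closed set $Y\subseteq\M$ \emph{solid} if $y\in Y$ and $|x|\le|y|$ imply
$x\in Y$. Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{L:count}
Let $\Lambda\subset\M$ be a lattice of covolume $D$, and let
$\lambda=\min_{x\in\Lambda'}\|x\|$. For every $T>0$ and every solid set
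$Y\subseteq B(T)$,
\[
 \Big|\#(\Lambda'\cap Y)-\frac{\vol Y}{D}\Big|\le 2n\,3^n\,(T/\lambda)^{n-1}.
\]
\end{lemma}

\begin{proof}
Put $q=(T/\lambda)^{n-1}$. Let $\mu=\max_x\dist(x,\Lambda)$ be the covering
radius for $\|\cdot\|$. Considering half of a shortest vector shows that
$\lambda\le2\mu$.

\smallskip
\emph{A packing.} Let $0<\delta\le\mu$. Choose $z$ with
$\dist(z,\Lambda)=\mu$, and translate it by a lattice vector so that
$\|z\|=\mu$. For integers $0\le j\le\delta/\lambda$ put $z_j=(j\lambda/\mu)z$.
Then $\dist(z_j,\Lambda)=j\lambda$, since this distance lies between
$\mu-\|z-z_j\|$ and $\|z_j\|$. Any two of the points $l+z_j$ with
$l\in\Lambda$ are at least $\lambda$ apart: either they differ by a nonzero
lattice vector, or their distances to $\Lambda$ differ by at least $\lambda$.
Let $Q$ be the union of the open balls of radius $\lambda/2$ about the $z_j$.
These balls are disjoint, there are more than $\delta/\lambda$ of them, and the
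translates $l+Q$ are disjoint. Hence
\begin{equation}\label{E:pack}
 2^{-n}\delta\lambda^{n-1}\le\vol Q\le D,\qquad Q\subseteq B(\delta+\lambda/2).
\end{equation}

\smallskip
\emph{Case 1: $\mu\le T/n$.} With $\one=(1,\dots,1)$ and $s\in\R$, put
\[
 A=\{\xi\in\R^{r+1}:\xi\le|y|\text{ for some }y\in Y\},\qquad
 Y_s=\{x\in\M:|x|-s\one\in A\}.
\]
The sets $Y_s$ increase with $s$, and $Y_0=Y$. Since $\Lambda+B(\mu)=\M$, there
is a measurable fundamental domain $F\subseteq B(\mu)$ for $\Lambda$. If
$x\in l+F$, then $|x|-\mu\one\le|l|\le|x|+\mu\one$. Therefore
\[
 Y_{-\mu}\subseteq(\Lambda\cap Y)+F\subseteq Y_\mu ,
\]
so both $D\,\#(\Lambda\cap Y)$ and $\vol Y$ lie between $\vol Y_{-\mu}$ and
$\vol Y_\mu$.

Let $\psi(\xi)=\prod_i n_i\xi_i^{\,n_i-1}$ if all $\xi_i>0$, and $\psi(\xi)=0$
otherwise. Then $\vol Y_s=\int_A\psi(\xi+s\one)\,d\xi$. As $\psi$ is
nondecreasing in each variable, the integrand below is nonnegative, so we may
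enlarge $A$ to $(-\infty,T]^{r+1}$:
\[
 \vol Y_\mu-\vol Y_{-\mu}
 =\int_A\big(\psi(\xi+\mu\one)-\psi(\xi-\mu\one)\big)\,d\xi
 \le(T+\mu)^n-(T-\mu)^n .
\]
Since $\mu\le T/2$, this is at most $2n\mu(3T/2)^{n-1}$. By \eqref{E:pack} with
$\delta=\mu$ we have $\mu/D\le2^n\lambda^{1-n}$. Hence
$|\#(\Lambda\cap Y)-\vol Y/D|\le4n3^{n-1}q$. Removing the origin changes the
count by at most $1$, and $1\le q$ because $\lambda\le2\mu\le T$. The total is
less than $2n3^nq$.

\smallskip
\emph{Case 2: $\mu>T/n$.} We show that both terms lie in $[0,2n3^nq]$. Taking
$\delta=T/n$ in \eqref{E:pack} gives
\[
 \vol Y/D\le T^n/\vol Q\le n2^nq .
\]
If $\lambda>T$, then $\Lambda'\cap Y$ is empty. If $\lambda\le T$, the disjoint
sets $l+Q$ with $l\in\Lambda'\cap Y$ lie in $B(T+T/n+T/2)$. So their number is
at most
\[
 \big(\tfrac32+\tfrac1n\big)^n\,T^n/\vol Q\le e^{2/3}n3^nq<2n3^nq.\qedhere
\]
\end{proof}

\section{Averaging over the units}

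Fix any fundamental parallelepiped $P\subseteq\R^r$ for $\Gamma$; it has measure
$R$. For $v\in\R^r$ let $a_v\in\M$ be the element with positive real
coordinates such that $\ell(a_v)=v$ and $N(a_v)=1$. For each class $\cC$ fix an
integral ideal $\fa\in\cC^{-1}$, and put
\[
 \Lambda_{\cC,v}=(N\fa)^{-1/n}a_v\,\fa,\qquad
 \lambda_{\cC,v}=\min\{\|x\|:x\in\Lambda'_{\cC,v}\}.
\]
Each of these lattices has covolume $D_K$. A nonzero point
$x=(N\fa)^{-1/n}a_v\alpha$ of $\Lambda_{\cC,v}$ gives an integral ideal
\begin{equation}\label{E:ideal}
 \fb=\alpha\fa^{-1}\in\cC\quad\text{with}\quad N\fb=N(x)\le\|x\|^n .
\end{equation}

\begin{lemma}\label{L:unfold}
For every $T>0$ and every Borel function $g:\R^r\to[0,\infty)$,
\[
 \int_P\#\big\{x\in\Lambda'_{\cC,v}:N(x)\le g(\ell(x/T))\big\}\,dv
 =\omega\int_{\R^r}\sigma(g(w),\cC)\,dw .
\]
\end{lemma}

\begin{proof}
In the notation of \eqref{E:ideal} we have $\ell(x/T)=\ell(\alpha)+c+v$, where
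$c$ is independent of $\alpha$ and $v$. Fix an integral ideal $\fb\in\cC$. The
$\alpha$ giving $\fb$ are the generators of $\fa\fb$, so they form a coset of
$\OO_K^\times$. For these $\alpha$, the sets $\ell(\alpha)+c+P$ cover $\R^r$
exactly $\omega$ times. So $\fb$ contributes
$\omega\meas\{w:N\fb\le g(w)\}$ to the left side. Now sum over $\fb$.
\end{proof}

We use this identity twice: first to show that short vectors are rare, and then
to count ideals.

\begin{lemma}\label{L:moment}
For every set $S$ of $k\ge1$ ideal classes,
\[
 \sum_{\cC\in S}\int_P\lambda_{\cC,v}^{1-n}\,dv
 \le n\min\{\Phi(kR),\ R\,\Phi(k)\}.
\]
\end{lemma}

\begin{proof}
We first recall the standard crude bound for $\sigma$. Label the prime ideals
above each rational prime by distinct elements of $\{1,\dots,n\}$. For an
integral ideal $\fb$, let $d_j$ be the norm of the part of $\fb$ composed of
primes with label $j$. Then $(d_1,\dots,d_n)$ determines $\fb$, and
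$d_1\cdots d_n=N\fb$. So for all $y>0$,
\begin{equation}\label{E:crude}
 \sigma(y)\le\sum_{1\le d_1,\dots,d_{n-1}\le y}\frac{y}{d_1\cdots d_{n-1}}
 \le yL(y)^{n-1}.
\end{equation}

Let $m(y)=\sum_{\cC\in S}\meas\{v\in P:\lambda_{\cC,v}^n\le y\}$. We claim that
\begin{equation}\label{E:tail}
 m(y)\le\rho\,yL(y)^{n-1}\qquad\text{both for $\rho=R$ and for $\rho=1$.}
\end{equation}
By \eqref{E:ideal}, a class contributes to $m(y)$ only if it contains an
integral ideal of norm at most $y$. So $m(y)\le R\,\sigma(y)$, which settles
the case $\rho=R$.

For $\rho=1$ put $T=y^{1/n}$. If $\lambda_{\cC,v}\le T$, then
$\Lambda'_{\cC,v}\cap B(T)$ has at least $\omega$ points, since the roots of
unity act freely on it. A point $x$ with $\ell(x/T)=w$ lies in $B(T)$ exactly
when $w\le0$ and $N(x)\le ye^{w_1+\dots+w_r}$; the last condition says that
$|x_0|\le T$. So Lemma~\ref{L:unfold} and \eqref{E:crude} give
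\[
 m(y)\le\int_{w\le0}\sigma(ye^{w_1+\dots+w_r})\,dw
 \le yL(y)^{n-1}\int_{w\le0}e^{w_1+\dots+w_r}\,dw=yL(y)^{n-1}.
\]
This proves \eqref{E:tail}.

Now fix $\rho\in\{1,R\}$, and put $Z=kR/\rho$ and $G=L(Z)^{n-1}\ge1$. We always
have $m(y)\le kR=\rho Z$, and \eqref{E:tail} gives $m(y)\le\rho Gy$ for
$y\le Z$. Thus $m(y)\le\rho\min(Gy,Z)$ for all $y>0$. Since
$\lambda^{1-n}=\theta\int_{\lambda^n}^\infty y^{-\theta-1}dy$, the sum in the
lemma equals
\begin{align*}
 \theta\int_0^\infty\frac{m(y)}{y^{\theta+1}}\,dy
 &\le\rho\theta\int_0^{Z/G}\frac{G\,dy}{y^{\theta}}
   +\rho\theta\int_{Z/G}^\infty\frac{Z\,dy}{y^{\theta+1}}\\
 &=(n-1)\rho Z^{1/n}G^\theta+\rho Z^{1/n}G^\theta
 =n\rho\,\Phi(kR/\rho).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Put $T=(e^rt)^{1/n}$ and
\begin{equation}\label{E:X}
 X=\big\{x\in\M:\ N(x)\le t,\ \ T^{n_i}/e<u_i\le T^{n_i}
 \text{ for }1\le i\le r\big\}.
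\end{equation}
Integrating first over $0\le u_0\le t/(u_1\cdots u_r)$ gives
\[
 \vol X=t\prod_{i=1}^r\int_{T^{n_i}/e}^{T^{n_i}}\frac{du_i}{u_i}=t .
\]
Lemma~\ref{L:unfold}, with $g=t$ on $(-1,0]^r$ and $g=0$ elsewhere, gives
$\int_P\#(\Lambda'_{\cC,v}\cap X)\,dv=\omega\,\sigma(t,\cC)$. As
$\kappa/h=R/(\omega D_K)$, we obtain the exact formula
\begin{equation}\label{E:exact}
 \sigma(t,\cC)-\frac{\kappa t}{h}
 =\frac1\omega\int_P\Big(\#(\Lambda'_{\cC,v}\cap X)-\frac{\vol X}{D_K}\Big)\,dv .
\end{equation}

On $X$ we have $u_0\le te^r/T^{n-n_0}=T^{n_0}$, so $X\subseteq B(T)$. Hence
$X=U\setminus V$ for the solid sets
\[
 U=\{x\in B(T):N(x)\le t\},\qquad
 V=\{x\in U:u_i\le T^{n_i}/e\text{ for some }1\le i\le r\}.
\]
Apply Lemma~\ref{L:count} to $U$ and to $V$. The integrand in \eqref{E:exact}
then has absolute value at most $4n3^nT^{n-1}\lambda_{\cC,v}^{1-n}$. Also
$T^{n-1}=e^{r\theta}t^\theta\le\frac12e^nt^\theta$, because $r\le n-1$.
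Therefore
\[
 \sum_{\cC\in S}\Big|\sigma(t,\cC)-\frac{\kappa t}{h}\Big|
 \le\frac{2n(3e)^n}{\omega}\,t^\theta
 \sum_{\cC\in S}\int_P\lambda_{\cC,v}^{1-n}\,dv ,
\]
and Lemma~\ref{L:moment} completes the proof.
\end{proof}

\begin{remark}
Case 2 of Lemma~\ref{L:count} serves only to remove the restriction on $t$.
Indeed, $\lambda_{\cC,v}\ge1$ by \eqref{E:ideal}, so \eqref{E:pack} gives
$\mu\le2^nD_K\le\sqrt\Delta$ for all the lattices $\Lambda_{\cC,v}$. Thus only
Case~1 occurs when $t\ge(n\sqrt\Delta)^n$, which includes the range of
Theorem~F.
\end{remark}

\end{document}
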